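# The tight form of Simon's theorem on sensitivity and relevant variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simon proved in 1983 that a Boolean function of sensitivity $s$ depends on at most $s4^{s-1}$ variables. The best known construction, due to Wegener in 1985, has $\Theta(4^s/\sqrt s)$ variables. We improve both bounds and show that the maximum lies between $4^s/16$ and $4^s$. This proves a conjecture of Wellens, including its stronger weighted form. It also determines the least sensitivity of a function depending on $n$ variables to within an additive $2$. The upper bound adapts a sampling argument of Iarovikova, Kupavskii, Liu, Lobatskii and Shubin for set-pair systems.

## 1. Introduction

Let $f:\{0,1\}^n\to\{0,1\}$. Write $x^i$ for $x$ with bit $i$ flipped, $x^{ij}=(x^i)^j$, and so on. The function $f$ is *sensitive to $i$ at $x$* if $f(x)\ne f(x^i)$. Let $s(f,x)$ be the number of such $i$. The *sensitivity* of $f$ is $s(f)=\max_x s(f,x)$. For nonconstant $f$, let $s_0(f)$ and $s_1(f)$ be the same maximum taken over $f^{-1}(0)$ and $f^{-1}(1)$.

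A variable is *relevant* if $f$ is sensitive to it at some point. Let $n(f)$ be the number of relevant variables, and put
$$N(s)=\max\{n(f): s(f)\le s\}.$$

### Previous results

The best previously known bounds were
$$\binom{2s-2}{s-1}+2s-2\ \le\ N(s)\ \le\ s\,4^{s-1}. \tag{1}$$
The upper bound is due to Simon [7], who used it to prove a time lower bound for parallel machines. The lower bound comes from Wegener's monotone address function [9]. The two sides differ by a factor of order $s^{3/2}$.

Let $\sigma(n)$ be the least sensitivity of a function with $n$ relevant variables. In terms of $\sigma$, the results of Simon and Wegener say that
$$\tfrac12\log_2 n-\tfrac12\log_2\log_2 n-O(1)\ \le\ \sigma(n)\ \le\ \tfrac12\log_2 n+\tfrac14\log_2\log_2 n+O(1).$$

For real polynomial degree $d$, the analogous gap was closed by Chiarelli, Hatami and Saks [1]. They improved the bound $d2^{d-1}$ of Nisan and Szegedy [5] to $O(2^d)$. Wellens [10] extended their method. He proved that $n(f)\le\frac12 4^{C(f)}$, where $C(f)\ge s(f)$ is the certificate complexity. In particular, $n(f)\le\frac12 4^{s(f)}$ for monotone $f$. For a relevant variable $i$ he defined
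$$\operatorname{sens}_i(f)=\max\{s(f,x)+s(f,x^i): f(x)\neq f(x^i)\},$$
and he set
$$\mathbf S(f)=\sum_{i\text{ relevant}}2^{-\operatorname{sens}_i(f)} .$$

**Conjecture** (Wellens [10, §3.5]). *Every Boolean function satisfies $n(f)=O(4^{s(f)})$. More strongly, $\mathbf S(f)=O(1)$.*

Prūsis and Vihrovs [6] considered $s_0$ and $s_1$ separately. They observed that Simon's proof gives $n(f)\le s(f)\,2^{s_0(f)+s_1(f)-2}$. For every limiting ratio $s_0:s_1$ they constructed functions with $n(f)=2^{(1-o(1))(s_0+s_1)}$.

### New results

We prove both forms of the conjecture, with constant $1$.

**Theorem 1.** *Every nonconstant Boolean function satisfies $\mathbf S(f)<1$. Consequently,*
$$n(f)<2^{s_0(f)+s_1(f)}\le 4^{s(f)}.$$

The lower bound in (1) also has the wrong order of magnitude.

**Theorem 2.** *For every $s\ge1$, we have $N(s)\ge 4^{s-2}+2s-2$.*

Thus $N(s)=\Theta(4^s)$, and $\sigma(n)$ has no $\log\log n$ term.

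**Corollary 3.** *For every $n\ge7$,*
$$\tfrac12\log_2 n\ <\ \sigma(n)\ \le\ \left\lceil\tfrac12\log_2 n\right\rceil+2 .$$

The two-parameter bound in Theorem 1 is tight up to a constant factor whenever $s_0$ and $s_1$ have the same order.

**Corollary 4.** *For all integers $1\le a\le b$ there is a function $F$ with $s_0(F)\le a$, $s_1(F)\le b$ and $n(F)\ge \frac{a}{32b}\,2^{a+b}$.*

Wellens also asked to close the gaps between $4^k/\sqrt k$ and $4^k$ for certificate complexity $k$ and for monotone functions of sensitivity $k$. We observe that a short reduction to the set-pair theorem of [3] answers both questions asymptotically.

**Proposition 5.** *As $k\to\infty$, the maximum of $n(f)$ over functions with $C(f)\le k$ is $(1+o(1))\binom{2k-2}{k-1}$. The same holds for the maximum over monotone functions with $s(f)\le k$.*

So Wegener's function is asymptotically optimal among monotone functions, and general functions beat it by a factor $\Theta(\sqrt s)$. Only Proposition 5 relies on outside results.

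### The method

Simon's proof counts the edges of the cube on which $f$ changes value. Each relevant variable contributes at least $2^{n-2s+1}$ such edges, and there are at most $s2^{n-1}$ in total. The extra factor $s$ comes from the second estimate.

Iarovikova, Kupavskii, Liu, Lobatskii and Shubin [3] avoid a similar loss when bounding the ground set of a set-pair system. They sample the system at random, exploit the elements that are private in the sample, and apply an extremal inequality to what remains. In a second step they discard conflicting pairs from a random subsystem to make it more structured.

We carry this scheme of sampling and discarding conflicts over to the cube. We sample the variables with probability $1/2$. We then discard each edge that meets another edge in a sampled direction which is not *private* for it. The remaining edges form a forest, so there are fewer than $2^n$ of them, whatever the value of $s$. An individual edge may be very unlikely to survive. However, a refinement of Simon's counting lemma shows that a variable whose edges have few private directions must have correspondingly many edges.

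## 2. The upper bound

### Private directions

Let $A\subseteq\{0,1\}^n$ and $x\in A$. Call $j\in[n]$ *private for $x$ in $A$* if
$$x^j\notin A\qquad\text{and}\qquad x^{jk}\notin A\ \text{ for every }k<j .$$
In words, $x^j$ lies outside $A$, and $x$ is its first neighbour in $A$ when the directions are tried in increasing order. Let $U_A(x)$ be the set of these directions.

**Lemma 6.** *Every nonempty $A\subseteq\{0,1\}^n$ satisfies*
$$\sum_{x\in A}2^{|U_A(x)|}\ \ge\ 2^n .$$

*Proof.* Use the weighted Hamming distance
$$d(u,x)=\sum_{j:\,u_j\ne x_j}j .$$
Given $u\in\{0,1\}^n$, choose $x\in A$ minimizing $d(u,x)$. Suppose $u_j\ne x_j$. Then $d(u,x^j)=d(u,x)-j$, and for every $k<j$,
$$d(u,x^{jk})\le d(u,x)-j+k<d(u,x).$$
By minimality, neither $x^j$ nor any of these points $x^{jk}$ lies in $A$. Hence $j\in U_A(x)$.

So every $u$ is obtained from some $x\in A$ by flipping a subset of $U_A(x)$. There are $2^{|U_A(x)|}$ such subsets, and the inequality follows. ∎

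### A forest for every set of variables

Fix $f$, and let
$$E_i=\{x: f(x)\ne f(x^i)\}.$$
For $x\in E_i$, call $e=\{x,x^i\}$ a *sensitive edge of direction $i$*. We attach two sets of directions to it:
$$U(e)=U_{E_i}(x),\qquad D(e)=\{j\ne i:\ x\in E_j\text{ or }x^i\in E_j\}.$$
The set $E_i$ is invariant under flipping bit $i$, so $U(e)$ does not depend on which endpoint is called $x$. The set $D(e)$ consists of the directions of the other sensitive edges that meet $e$. We have
$$U(e)\subseteq D(e)\qquad\text{and}\qquad |D(e)|\le \operatorname{sens}_i(f)-2. \tag{2}$$

For the inclusion, let $j\in U(e)$. Then $x^j\notin E_i$, so $j\neq i$ and $f(x^j)=f(x^{ij})$. Since $f(x)\ne f(x^i)$, either $f(x)\ne f(x^j)$ or $f(x^i)\ne f(x^{ij})$. The inequality holds because $i$ is counted in both $s(f,x)$ and $s(f,x^i)$.

For $P\subseteq[n]$, let $G_P$ be the graph on $\{0,1\}^n$ formed by the sensitive edges $e$ such that
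$$\text{the direction of }e\text{ lies in }P\qquad\text{and}\qquad D(e)\cap P\subseteq U(e).$$

**Lemma 7.** *For every $P\subseteq[n]$, the graph $G_P$ is a forest.*

*Proof.* If two distinct edges $e,e'$ of $G_P$ meet, then the direction of $e'$ lies in $D(e)\cap P$, and hence in $U(e)$.

Suppose $G_P$ contains a cycle. Choose an edge $e_2=\{x,x^j\}$ of the cycle whose direction $j$ is largest. Write the two neighbouring edges of the cycle as
$$e_1=\{x^i,x\},\qquad e_3=\{x^j,x^{jk}\}.$$
Distinct edges at a vertex have distinct directions, so $i,k<j$. By the first paragraph,
$$j\in U(e_1),\qquad i,k\in U(e_2),\qquad j\in U(e_3).$$
In particular $x^j\notin E_i$. Since $x^j\in E_k$, we have $i\ne k$.

Now apply the definition of a private direction once for each edge.

1. Since $j\in U_{E_i}(x)$ and $k<j$, we have $x^{jk}\notin E_i$. Thus $f(x^{jk})=f(x^{ijk})$.
2. Since $\max(i,k)\in U_{E_j}(x)$ and $\min(i,k)<\max(i,k)$, we have $x^{ik}\notin E_j$. Thus $f(x^{ijk})=f(x^{ik})$.
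3. Since $j\in U_{E_k}(x^j)$ and $i<j$, we have $x^i=(x^j)^{ji}\notin E_k$. Thus $f(x^{ik})=f(x^i)$.

Therefore $f(x^{jk})=f(x^i)$. But $e_1,e_2,e_3$ form a path from $x^i$ to $x^{jk}$ along which $f$ changes value three times. This is a contradiction. ∎

### Proof of Theorem 1

Choose $P\subseteq[n]$ by including each element independently with probability $1/2$. Let $e$ be a sensitive edge of direction $i$. It belongs to $G_P$ exactly when $i\in P$ and $P$ avoids $D(e)\setminus U(e)$. Since $i\notin D(e)$, (2) gives
$$\Pr[e\in G_P]=2^{-1-|D(e)|+|U(e)|}\ \ge\ 2^{1-\operatorname{sens}_i(f)}\,2^{|U(e)|}.$$

Let $i$ be relevant, so that $E_i\neq\varnothing$. Each sensitive edge of direction $i$ corresponds to two points of $E_i$. By Lemma 6, the expected number of edges of $G_P$ of direction $i$ is at least
$$\frac12\sum_{x\in E_i}2^{1-\operatorname{sens}_i(f)}\,2^{|U_{E_i}(x)|}\ \ge\ 2^{\,n-\operatorname{sens}_i(f)} .$$
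Summing over the relevant $i$, the expected number of edges of $G_P$ is at least $2^n\,\mathbf S(f)$. By Lemma 7, $G_P$ always has at most $2^n-1$ edges. Hence $\mathbf S(f)<1$.

Finally, a sensitive edge has one endpoint in $f^{-1}(0)$ and one in $f^{-1}(1)$. So $\operatorname{sens}_i(f)\le s_0(f)+s_1(f)$ for every relevant $i$, and
$$n(f)\,2^{-s_0(f)-s_1(f)}\le \mathbf S(f)<1. \qquad ∎$$

## 3. The lower bound

Like Wegener, we use $2s-2$ address bits. Some addresses are *open*, and each open address has its own data bit. Every other address has a fixed value. Each open address will have $s-1$ neighbours of value $0$ and $s-1$ neighbours of value $1$.

Wegener's open addresses form the middle layer of the cube. Ours form a linear subspace of codimension at most $2$. Using parities of blocks in place of single bits is a standard device in the study of perfect colourings of the cube; see [2].

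### Proof of Theorem 2

**The function.** Write $s-1=a_0+a_1+a_2$, where the $a_r$ are nonnegative integers differing pairwise by at most $1$. Indices are taken in $\mathbb Z_3$. Split the $2s-2$ address bits into three groups, with group $r$ consisting of two blocks of $a_r$ bits each. For an address $x$, define

- $p_r(x)$ to be the parity of all $2a_r$ bits of group $r$;
- $\alpha_r(x)$ to be the parity of the first block of group $r$.

Call $p(x)=(p_0,p_1,p_2)$ the *pattern* of $x$. The address is *open* if $p_0=p_1=p_2$, and *closed* otherwise. The open addresses are the solutions of two homogeneous linear equations over $\mathbb F_2$. So there are at least $2^{2s-2}/4=4^{s-2}$ of them.

In a nonconstant pattern there is exactly one $r\in\mathbb Z_3$ with $(p_r,p_{r+1})=(0,1)$. Call $\{r,r+1\}$ the *active pair*. We use two immediate properties.

- Whether a given pair of indices is active depends only on those two entries of the pattern.
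- The active pair contains the *minority index*, meaning the index whose entry differs from the other two.

For a closed address $x$ with active pair $\{r,r+1\}$, put
$$g(x)=\alpha_r(x)\oplus\alpha_{r+1}(x).$$
Introduce a data bit $y_x$ for every open address $x$, and define
$$f(x,y)=\begin{cases}y_x&\text{if $x$ is open},\\ g(x)&\text{if $x$ is closed}.\end{cases}$$

**Relevant variables.** Every data bit is clearly relevant. Flipping any bit of an open address $x$ gives a closed address $x'$. Choosing $y_x\ne g(x')$ shows that this address bit is relevant. Hence $n(f)\ge4^{s-2}+2s-2$.

**A balance property.** Fix an input $(x,y)$ and an index $r$. Flipping any one bit of group $r$ gives the same pattern $p'$, namely $p(x)$ with entry $r$ flipped. We claim:

> (B) If $p'$ is nonconstant and its active pair contains $r$, then $f$ is sensitive at $(x,y)$ to exactly $a_r$ bits of group $r$.

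Indeed, a flip in the first block changes $\alpha_r$, and a flip in the second block does not. Neither changes any other $\alpha_t$. So $g$ equals $0$ on exactly $a_r$ of these $2a_r$ neighbours and equals $1$ on the others. This proves (B).

**Sensitivity at an open address.** After a flip in group $r$, the minority index is $r$. So (B) applies to all three groups. Exactly one data bit is sensitive. The sensitivity is therefore $a_0+a_1+a_2+1=s$.

**Sensitivity at a closed address.** No data bit is sensitive. Let $u$ be the minority index, let $\{u,v\}$ be the active pair, and let $w$ be the third index. Thus $p_v=p_w\ne p_u$.

- A flip in group $w$ leaves $\{u,v\}$ active and does not change $\alpha_u$ or $\alpha_v$. So no bit of group $w$ is sensitive.
- A flip in group $v$ gives a nonconstant pattern with minority index $w$. Its active pair is therefore $\{u,w\}$ or $\{v,w\}$. The pair $\{u,w\}$ was not active, and its entries have not changed. So the active pair is $\{v,w\}$. By (B), exactly $a_v$ bits of group $v$ are sensitive.
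- Group $u$ contains at most $2a_u$ sensitive bits.

Since $a_u\le a_w+1$, the sensitivity is at most
$$2a_u+a_v\le a_u+a_v+a_w+1=s.$$
Thus $s(f)=s$. ∎

### Proof of Corollary 3

The lower bound is Theorem 1. For the upper bound, put $s=\lceil\frac12\log_2n\rceil+2$. For $n\ge7$ we have
$$1\le n-(2s-2)\le 4^{s-2}.$$
In the function above, keep $n-(2s-2)$ data bits and fix the others to $0$. Fixing variables does not increase sensitivity. The remaining data bits are relevant. Since at least one remains, every address bit is still relevant by the same argument as before. The resulting function has exactly $n$ relevant variables. ∎

### Proof of Corollary 4

We combine Theorem 2 with a variant of the Hamming address function of [6]. Let $f$ be the function of Theorem 2 with $s=a$. Put $r=b-a$ and $m=\lceil\log_2(b/a)\rceil$.

Since $a(2^m-1)\ge r$, we can choose nonzero vectors $h_1,\dots,h_r\in\mathbb F_2^m$ with no vector used more than $a$ times. Put $h(z)=\sum_j z_jh_j$ and $Z=\{z\in\mathbb F_2^r:h(z)=0\}$. Then
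$$|Z|\ge2^{r-m}\ge \frac{a}{2b}\,2^r.$$
Take a separate input $u_z$ of $f$ for each $z\in Z$. Define $F(z,u)=f(u_z)$ if $z\in Z$, and $F(z,u)=0$ otherwise.

If $z\notin Z$, only bits $z_j$ with $h_j=h(z)$ can be sensitive, and there are at most $a$ of them. If $z\in Z$, every $z^j$ lies outside $Z$. The sensitivity is then at most $a$ when $F=0$, and at most $a+r=b$ when $F=1$. Finally,
$$n(F)\ge|Z|\cdot4^{a-2}\ge \frac{a}{32b}\,2^{a+b}. \qquad ∎$$

## 4. Monotone functions and certificate complexity

Recall that $C(f)\le k$ if and only if $f$ has both a DNF and a CNF of width at most $k$. Nisan [4] proved that $C(f)=s(f)$ for monotone $f$. We use the following result.

**Theorem** ([3, Theorem 2]). *Let $a\ge b\ge1$. Suppose that $|A_i|=a$ and $|B_i|=b$ for $1\le i\le m$, and that $A_i\cap B_j=\varnothing$ if and only if $i=j$. Then, as $a\to\infty$,*
$$\Big|\bigcup_{i}(A_i\cup B_i)\Big|\le(1+o(1))\max_{1\le t\le a}t\binom{a+b-t}{b}.$$

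For $(a,b)=(k,k-1)$, the ratio of term $t+1$ to term $t$ is $\frac{t+1}{t}\cdot\frac{k-t}{2k-1-t}\le1$. So the maximum equals $\binom{2k-2}{k-1}$. The bound also applies when $|A_i|\le a$ and $|B_i|\le b$, since the sets can be padded with distinct new elements.

### Proof of Proposition 5

For the lower bound, use Wegener's function. It has an address $x\in\{0,1\}^{2k-2}$ and a data bit $y_x$ for each address of weight $k-1$. Its value is $0$, $y_x$ or $1$ according as the weight of $x$ is less than, equal to or greater than $k-1$. This function is monotone, has $C=s=k$, and has more than $\binom{2k-2}{k-1}$ relevant variables.

For the upper bound, it suffices by Nisan's theorem to treat functions with $C(f)\le k$. We use the minimal-subfamily argument of Tuza [8], as in [3, §6].

Let $\mathcal A$ be the terms of a $k$-DNF for $f$, and let $\mathcal B$ be the clauses of a $k$-CNF. View them as sets of literals, none containing both a literal and its negation. Every $A\in\mathcal A$ meets every $B\in\mathcal B$, since otherwise some input would satisfy $A$ and falsify $B$.

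For each relevant $i$, choose $x$ with $f(x)=1$ and $f(x^i)=0$. Take a term $A$ true at $x$ and a clause $B$ false at $x^i$. A literal in $A\cap B$ is true at $x$ and false at $x^i$. Hence $A\cap B=\{\ell_i\}$, where $\ell_i$ is a literal of variable $i$.

Choose a minimal $\mathcal A_0\subseteq\mathcal A$ such that every $\{\ell_i\}$ is still of the form $A\cap B$ with $A\in\mathcal A_0$ and $B\in\mathcal B$. By minimality, for each $A\in\mathcal A_0$ there is a literal $\ell_A$ among the $\ell_i$ all of whose representations use $A$. Choose $B_A\in\mathcal B$ with $A\cap B_A=\{\ell_A\}$.

If $A'\in\mathcal A_0$ and $A'\ne A$, then $A'\cap B_A$ is nonempty and is not $\{\ell_A\}$. So $A'$ meets $B_A\setminus\{\ell_A\}$, while $A$ does not. The pairs
$$(A,\ B_A\setminus\{\ell_A\}),\qquad A\in\mathcal A_0,$$
therefore satisfy the intersection condition of the theorem, with sizes at most $k$ and $k-1$. Their union contains the $n(f)$ distinct literals $\ell_i$. Hence $n(f)\le(1+o(1))\binom{2k-2}{k-1}$. ∎

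## 5. Remaining questions

We have shown that $1/16\le N(s)/4^s<1$ for all $s\ge 1$. We do not know whether this ratio converges. When $s_0\ll s_1$, Theorem 1 and Corollary 4 differ by a factor of order $s_1/s_0$, and we do not know the correct order in that range.
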